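\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\DeclareMathOperator{\gap}{gap}

\title{Probabilistic automatic complexity over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic automatic complexity $A_P(w)$ is the size of the smallest probabilistic finite automaton that accepts $w$ with higher probability than any other string of the same length. Gill classified the binary strings with $A_P=2$, and Kjos-Hanssen proved that $A_P$ never exceeds $3$. We classify the strings with $A_P=2$ over every finite alphabet, which determines $A_P$ completely. We also consider the variant $A_{P,\delta}$, in which $w$ must win by a margin greater than $\delta$. For each fixed $0<\delta<1$, we show that it is $n^{1/2+o(1)}$ for almost all strings of length $n$.
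\end{abstract}

\section{Introduction}

Automatic complexity is a computable substitute for Kolmogorov complexity, in which a string is described by a finite automaton that singles it out among the strings of its length. Shallit and Wang \cite{SW01} introduced the deterministic version $A_D$, and Hyde \cite{H13} the nondeterministic version $A_N$. Gill \cite{Gill} carried the idea over to probabilistic finite automata (PFAs). A PFA $M$ accepts each string $w$ with some probability $\rho_M(w)$, and it describes $w$ if no other string of that length does as well.

\begin{defn}[Gill \cite{Gill}]
Let $\gap_M(w)=\min\{\rho_M(w)-\rho_M(z): |z|=|w|,\ z\ne w\}$. For $\delta\in[0,1)$, let $A_{P,\delta}(w)$ be the least number of states of a PFA $M$ with $\gap_M(w)>\delta$. The \textbf{probabilistic automatic complexity} of $w$ is $A_P(w)=A_{P,0}(w)$.
\end{defn}

We always have $A_P(w)\ge2$. Gill \cite[Theorem~4.1]{Gill} proved that a string over $\{i,j\}$ has $A_P=2$ exactly when it has one of the forms
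\begin{equation}\label{eq:binary}
 i^nj^m,\qquad i^nj^mi,\qquad i^n(ji)^m,\qquad i^nj(ij)^m,
\end{equation}
and asked whether $A_P$ and $A_{P,\delta}$ are unbounded. Kjos-Hanssen \cite[Theorem~1.2]{KH26} then showed that $A_P(w)\le3$ for every nonempty string over every finite alphabet. These two theorems determine $A_P$ on binary strings. As is noted in \cite{KH26}, they leave open the classification over three or more letters, as well as the behavior of $A_{P,\delta}$ for $\delta>0$.

Our main result is the classification over all alphabets. Call a string \textbf{clustered} if the occurrences of each letter are consecutive, as in $22011$. The \textbf{tracks} of a string $c_1c_2\cdots c_r$ are its odd track $c_1c_3\cdots$ and its even track $c_2c_4\cdots$. For a set $N$ of letters, let $w_N$ be the result of deleting from $w$ all letters outside $N$.

\begin{defn}\label{def:adm}
A string $w$ is \textbf{admissible} if there is a set $N$ of its letters such that:
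\begin{enumerate}[label=(A\arabic*)]
\item the occurrences in $w$ of each letter outside $N$ are consecutive;
\item the tracks of $w_N$ are clustered and share at most one letter, and a shared letter begins both tracks or ends both tracks;
\item for $c,d\in N$, no letter outside $N$ lies between two factors of $w$ belonging to $\{cd,dc\}$;
\item $w$ has no factor $\sigma cc$ with $c\in N$ and $\sigma\ne c$.
\end{enumerate}
A string is \textbf{exceptional} if it has the form $cav$, for letters $c,a$ and a nonempty string $v$ such that:
\begin{enumerate}[label=(E\arabic*)]
\item the tracks of $v$ are clustered and share no letter, and $a$ does not occur in $v$;
\item $c$ either occurs in the even track of $v$ or is the last letter of its odd track.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $w$ be a nonempty string over a finite alphabet with at least two letters. Then $A_P(w)=2$ if and only if $w$ is admissible or exceptional.
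\end{thm}

For example, $0102030$ is admissible with $N=\{0\}$. The string $012320$ is exceptional but not admissible, and $01201$ is neither. The proof does not use \eqref{eq:binary}, which comes out as a special case. Together with the bound of Kjos-Hanssen, the theorem gives the complexity of every string.

\begin{cor}\label{cor:main}
$A_P(w)$ is $2$ if $w$ is admissible or exceptional, and $3$ otherwise. Over an alphabet of $b\ge2$ letters, the strings of complexity $2$ form a regular language with $\Theta(n^{b-1})$ members of length $n$.
\end{cor}

Our second result settles the other half of Gill's question: $A_{P,\delta}$ is unbounded for every $\delta>0$. We also find its typical rate of growth, up to a factor of $\sqrt{\log n}$.

\begin{thm}\label{thm:gap}
Fix an alphabet $\Sigma$ with at least two letters and $0<\delta<1$. There are constants $c,C>0$ such that the proportion of $w\in\Sigma^n$ satisfying
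\[
 c\sqrt{n/\log n}\ \le\ A_{P,\delta}(w)\ \le\ C\sqrt n
\]
tends to $1$. If the automaton is also required to accept $w$ with probability $1$, then the least number of states is $\Theta(\sqrt n)$ for a proportion of strings tending to $1$.
\end{thm}

By comparison, $A_D$ and $A_N$ are linear in $n$ for almost all binary strings \cite{SW01,KH21}. So any fixed probability of error saves a square root. Theorem~\ref{thm:gap} is less complete than Theorem~\ref{thm:main}, and we have not resolved the following.

\begin{que}
Is $A_{P,\delta}(w)=\Theta(\sqrt{|w|})$ for almost all $w$? Does the upper bound hold for all $w$?
\end{que}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:class} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, by turning a two-state PFA into an optimization problem for walks on two vertices. Section~\ref{sec:gap}, which can be read independently, proves Theorem~\ref{thm:gap}.

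\section{Preliminaries}\label{sec:prelim}

Throughout, $\Sigma$ is an alphabet of $b\ge2$ letters and $w=w_1\cdots w_n$ is a nonempty string over $\Sigma$. The empty string is $\lambda$, and a \textbf{factor} is a contiguous substring.

\begin{defn}[Rabin \cite{R63}]
A $k$-state \textbf{PFA} $M$ consists of a probability row vector $\vec\pi$ of length $k$, a row-stochastic $k\times k$ matrix $P_\sigma$ for each $\sigma\in\Sigma$, and a column vector $\vec\eta\in\{0,1\}^k$ marking the accepting states. It accepts $z=z_1\cdots z_m$ with probability
$\rho_M(z)=\vec\pi P_{z_1}\cdots P_{z_m}\vec\eta$.
\end{defn}

When a map $f_\sigma$ is attached to each letter, we write $f_z=f_{z_m}\circ\cdots\circ f_{z_1}$. We use the same notation for a walk in a graph with a map attached to each edge.

\section{Classification of strings with $A_P=2$}\label{sec:class}

The two directions of Theorem~\ref{thm:main} need different methods, so we state them separately.

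\begin{thm}\label{thm:forward}
If $A_P(w)=2$, then $w$ is admissible or exceptional.
\end{thm}

\begin{thm}\label{thm:reverse}
If $w$ is admissible or exceptional, then $A_P(w)=2$.
\end{thm}

\subsection{Iterated function systems and walks}

We start from Gill's correspondence between two-state PFAs and systems of affine maps of an interval \cite[\S4.1]{Gill}. The related problem of optimally ordering a given list of affine maps has been studied in \cite{KMS,KuMS}. The comparison of two adjacent maps used in Lemma~\ref{lem:cycles}(a) below is a basic tool in those papers. In our setting maps may be repeated, and the task is to find all the patterns of repetition that can be optimal.

An \textbf{affine witness} for $w$ consists of a real number $x_0$ and, for each letter $\sigma$ of $w$, an affine map $f_\sigma$ of $\mathbb R$ with slope in $[-1,1]$, such that $f_w(x_0)>f_z(x_0)$ for every other string $z$ of length $n$ over these letters.

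\begin{lem}\label{lem:affine}
$A_P(w)=2$ if and only if $w$ has an affine witness. The witness can then be chosen so that all slopes lie in $(-1,1)\setminus\{0\}$ and the numbers $x_t=f_{w_1\cdots w_t}(x_0)$, for $0\le t\le n$, are distinct.
\end{lem}

\begin{proof}
A two-state PFA with positive gap has exactly one accepting state. Each letter updates the probability of that state by an affine map of $[0,1]$ into itself, and this gives a witness.

Conversely, a witness satisfies finitely many strict inequalities. We can therefore perturb its slopes into $(-1,1)\setminus\{0\}$. The maps $f_{w_1\cdots w_t}$ then have distinct slopes, so perturbing $x_0$ makes the $x_t$ distinct. A sufficiently large interval centered at $0$ contains $x_0$ and is mapped into itself by every $f_\sigma$. Rescale it to $[0,1]$, and put
\[
 \vec\pi=(x_0,1-x_0),\qquad
 P_\sigma=\begin{pmatrix}f_\sigma(1)&1-f_\sigma(1)\\ f_\sigma(0)&1-f_\sigma(0)\end{pmatrix},\qquad
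 \vec\eta=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Then $\rho(z)=f_z(x_0)$.

It remains to handle the letters absent from $w$. If $w$ is constant, a two-state deterministic automaton suffices. Otherwise, as in \cite[\S4.4]{Gill}, give each absent letter the average of the matrices of two different letters of $w$. The probability of a string containing an absent letter is then an average over at least two distinct strings containing none. For strings of length $n$, this average is less than $\rho(w)$.
\end{proof}

Given a set $N$ of letters of $w$, form a directed graph on the vertices $+1$ and $-1$. For each letter $\sigma$ of $w$ and each vertex $s$, there is an edge labeled $\sigma$ leaving $s$. It is an \textbf{arc} to $-s$ if $\sigma\in N$, and a \textbf{loop} otherwise. The two edges $e,\bar e$ with the same label are \textbf{twins}. Each string over these letters labels exactly one walk ending at $+1$, and we write $W$ for the walk of $w$. The tracks of $w_N$ list the labels of the arcs of $W$ in the two directions.

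Given maps $f_\sigma$, attach to an edge $e$ from $s$ to $s'$ with label $\sigma$ the map $g_e(y)=s'f_\sigma(sy)$. If the walk $Z$ of a string $z$ starts at $s$, then
\begin{equation}\label{eq:twin}
 g_{\bar e}(y)=-g_e(-y)\qquad\text{and}\qquad f_z(x_0)=g_Z(sx_0).
\end{equation}
Every assignment of affine maps to edges that obeys the first equation arises in this way.

\subsection{Proof of Theorem \ref{thm:forward}}

Fix a witness as in Lemma~\ref{lem:affine}. Let $\beta_\sigma$ be the slope of $f_\sigma$, and let $N=\{\sigma:\beta_\sigma<0\}$. Then every $g_e$ is an increasing contraction. Let $W$ visit $s_0,\dots,s_n$, and call $y_t=s_tx_t$ the \textbf{value} at time $t$. The slope of $f_{w_{j+1}\cdots w_n}$ has sign $s_j$, so
\begin{equation}\label{eq:replace}
 s_jf_u(x_i)<s_jx_j\qquad\text{whenever } |u|=j-i \text{ and } u\ne w_{i+1}\cdots w_j.
\end{equation}

\begin{lem}
Conditions \textup{(A1)}, \textup{(A3)} and \textup{(A4)} hold.
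\end{lem}

\begin{proof}
Suppose $uvu'$ is a factor of $w$, where $|u|=|u'|>0$ and $f_u,f_{u'}$ have the same positive slope. The factors $uv$ and $vu'$ end at the same vertex $s$, and $s(f_{uv}-f_{vu'})$ is a constant. If the two factors were different strings, applying \eqref{eq:replace} to each would make this constant both positive and negative. So $uv=vu'$, and $v$ is a prefix of $uuu\cdots$. Taking $u=u'$ to be a letter outside $N$ gives (A1). Taking $u,u'\in\{cd,dc\}$ gives (A3).

For (A4), translate coordinates so that $f_c(x)=-\beta x$ with $0<\beta<1$, and write $f_\sigma(x)=\mu+\alpha x$. The maps of $\sigma cc$, $c\sigma c$ and $cc\sigma$ have equal slopes, and their constant terms are $\beta^2\mu$, $-\beta\mu$ and $\mu$. The first lies between the other two. So \eqref{eq:replace} excludes the factor $\sigma cc$, whatever the sign $s_j$.
\end{proof}

Condition (A2) depends on how the values move. A \textbf{cycle} is a nonempty segment of $W$ that starts and ends at the same vertex. It is a \textbf{return} if it does not visit that vertex in between. A cycle \textbf{rises} if its final value exceeds its initial value, and \textbf{falls} otherwise. The two values are never equal, because the $x_t$ are distinct.

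\begin{lem}\label{lem:cycles}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $t<t'$ be visits to a vertex $s$, with $y_t<y_{t'}$. Then $y_{t'}$ exceeds the value at every visit to $s$ in $[t,t')$. The return ending at $t'$ rises, and so does every later return to $s$.
\item If one or more disjoint falling cycles precede a rising cycle $V$, then $|V|$ does not divide their total length.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose a rising cycle is immediately followed by a falling one. Let their maps be $g,h$, with slopes $\alpha,\beta$ and fixed points $\xi,\xi'$. The value between the two cycles is below $\xi$ and above $\xi'$. Hence
\[
 g\circ h-h\circ g=(1-\alpha)(1-\beta)(\xi-\xi')>0,
\]
and exchanging the cycles improves $w$, which is impossible. So the values at $s$ form a decreasing sequence followed by an increasing one. This implies (a).

(b) Deleting the falling cycles raises the value at the start of $V$. If $|V|$ divided their total length, we could restore the length by repeating $V$. This would improve $w$, since $y'>y$ and $g_V(y)>y$ imply $g_V^j(y')>g_V(y)$ for all $j\ge1$.
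\end{proof}

Write $w=u_0c_1u_1\cdots c_ru_r$, where $w_N=c_1\cdots c_r$. Let $p_i$ and $p_i'$ be the values just before and just after $c_i$. By \eqref{eq:replace}, $p'_i$ is the maximum of $g_e(p_i)$ over the arcs $e$ in the relevant direction. This maximum is a strictly increasing function of $p_i$, so $p_i<p_{i+2}$ if and only if $p'_i<p'_{i+2}$. Call an index $1\le i\le r-2$ \textbf{up} if these inequalities hold, and \textbf{down} otherwise.

\begin{lem}\label{lem:monotone}
Either all indices are up, or all are down, or $w=c_1ac_2\cdots c_r$ for a letter $a\notin N$ and all indices except $1$ are up.
\end{lem}

\begin{proof}
The values $p'_i,p_{i+1},p'_{i+2},p_{i+3}$ occur at one vertex, in this order. If $i<r-2$ is up, Lemma~\ref{lem:cycles}(a) gives $p_{i+1}<p'_{i+2}\le p_{i+3}$, so $i+1$ is up. We may therefore assume that some $i<r-2$ is down and all later indices are up.

Every loop of $W$ falls. Indeed, if a loop at $s$ rose, then all later returns to $s$ would rise by part (a) of Lemma~\ref{lem:cycles}, and all earlier ones would rise by part (b). But $p_{i+2}<p_i$ and $p'_{i+2}<p'_i$, so the values fail to be increasing at both vertices.

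Now apply part (a) to $p_{i+1}<p_{i+3}$ and to $p'_{i+1}<p'_{i+3}$. Since no loop rises, $u_j$ is empty for all $j\ge i+2$, and the cycle $c_{i+2}c_{i+3}$ rises. All loops precede this cycle of length two. By part (b), at most one step of $W$ is a loop.

The string $u_i$ is nonempty, since otherwise $p_{i+3}=p'_{i+2}<p'_i=p_{i+1}$. Thus $u_i$ is a single letter $a$, and all other $u_j$ are empty. If $i\ge2$, then the cycle $c_{i-1}c_i$ is followed by a falling loop, so it falls by part (a). This contradicts part (b). Hence $i=1$.
\end{proof}

Two observations about slopes finish the proof. First, if $c_i\ne c_{i+2}$, then the arc of $c_i$ is strictly better at $p_i$, and the arc of $c_{i+2}$ is strictly better at $p_{i+2}$. Therefore
\begin{equation}\label{eq:slopes}
 \bigl(|\beta_{c_{i+2}}|-|\beta_{c_i}|\bigr)(p_{i+2}-p_i)>0.
\end{equation}
Second, let $q$ be shared by the tracks of $w_N$. Then $W$ enters each vertex by an arc labeled $q$. By \eqref{eq:replace}, there are $x,x'$ with $f_q(x)>f_\sigma(x)$ and $f_q(x')<f_\sigma(x')$ for all other letters $\sigma$ of $w$. So $\beta_q-\beta_\sigma$ has the sign of $x-x'$. In other words, a shared letter has strictly the largest or strictly the smallest slope among all letters of $w$.

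\medskip\noindent\textbf{Case 1:} all indices are up, or all are down. By \eqref{eq:slopes}, the slopes are monotone in the same direction along both tracks, and they change whenever the letter changes. So the tracks are clustered, and a shared letter begins both or ends both. Suppose two letters were shared. One would have the largest slope of all, so every letter of $w$ would lie in $N$. One of the two, say $q$, would end both tracks. Then $w$ would be nonconstant and end in $qq$, contrary to (A4). Thus (A2) holds and $w$ is admissible.

\medskip\noindent\textbf{Case 2:} $w=c_1av$ with $v=c_2\cdots c_r$, and all indices except $1$ are up. By \eqref{eq:slopes}, the tracks of $v$ are clustered, with $|\beta|$ nondecreasing along each. Since $\beta_a>0$, a letter shared by the tracks of $w_N$ must have the smallest slope. It therefore ends any track of $v$ in which it occurs. By (A4) it cannot end both, so (E1) holds. If $c_1$ occurs in the odd track $c_2c_4\cdots$ of $v$, then it is shared, and so it ends that track. Hence $w$ is exceptional if $c_1$ occurs in $v$. If $c_1$ does not occur in $v$, then (A2) holds and $w$ is admissible. \qed

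\subsection{Proof of Theorem \ref{thm:reverse}}

There are four families of strings to realize:
\begin{itemize}
\item admissible, with no shared letter (Proposition~\ref{prop:none});
\item admissible, with a shared letter that begins both tracks (Proposition~\ref{prop:first});
\item admissible, with a shared letter that ends both tracks (Proposition~\ref{prop:last});
\item exceptional (Proposition~\ref{prop:exc}).
\end{itemize}
We first solve an additive version of the problem, ignoring the relation between twins. A perturbation converts the solution into affine maps, and the twins are then dealt with family by family.

A \textbf{rival} of a walk is a different walk with the same length and endpoints. Unless we say otherwise, it may use only edges of the original walk. A walk on two vertices is \textbf{tame} if:
\begin{enumerate}[label=(T\arabic*)]
\item the occurrences of each loop are consecutive;
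\item the arcs taken in each direction form a clustered sequence;
\item for arcs $c,d$, no loop lies between two segments belonging to $\{cd,dc\}$.
\end{enumerate}
The walk of an admissible string is tame, and so is every segment of a tame walk.

We will name the vertices $A$ and $B$ in whichever order is convenient. The \textbf{level} of a walk at time $t$ is $t$ if it is at $A$, and $t+1$ if it is at $B$. The \textbf{degree} of an edge is the amount by which it raises the level. This is $0$ for an arc from $B$ to $A$, $1$ for a loop, and $2$ for an arc from $A$ to $B$.

Let $\mathcal R_\theta$ be the space of functions on $\mathbb Z$ of the form $\nu+\mu\theta^t$ if $\theta>1$, and of the form $\nu+\mu t$ if $\theta=1$. It is invariant under shifts of $t$, and each member is constant or strictly monotone. For each integer $\tau$, fix an increasing $\psi_\tau\in\mathcal R_\theta$ with $\psi_\tau(\tau)<0<\psi_\tau(\tau+1)$. Given a function $R_e\in\mathcal R_\theta$ for each edge, the \textbf{reward} of a walk $e_1\cdots e_n$ is $\sum_tR_{e_t}(t)$. Adding the same function to every $R_e$ does not affect comparisons between rivals.

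\begin{lem}\label{lem:reward}
Let $W$ be tame and $\theta\ge1$. There are functions $R_e\in\mathcal R_\theta$ for which $W$ has greater reward than all its rivals.

Suppose in addition that $W$ has first two arcs $c_1,c_2$, and that no loop precedes a segment $c_1c_2$ or $c_2c_1$. Then we can take $R_{c_1}=R_{c_2}=0$ and all other $R_e$ strictly increasing.
\end{lem}

\begin{proof}
\emph{Step 1: $W$ uses at most one distinct arc in each direction.} Supply an arc in any direction that has none, and allow rivals to use it. Give both arcs reward $0$, and induct on the number of distinct loops. If there are none, then $W$ has no rivals. Otherwise, by (T3), at most one step follows the last loop or at most one step precedes the first loop.

In the first case write $W=W_0a^mW_1$, where $a$ is a loop absent from $W_0$, and $W_1$ is empty or a single arc. Take the rewards for $W_0$, and put $R_a=\Lambda\psi_{|W_0|}$ with $\Lambda$ large. If $W_1$ is nonempty, no rival can use $a$ at the last step. So a rival loses unless it uses $a$ at exactly the same times as $W$. If it does, it is $W_0'a^mW_1$ for a rival $W'_0$ of $W_0$, and it loses by induction.

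The second case is symmetric, with $R_a$ decreasing. Under the additional hypothesis, the first case applies at every stage.

\emph{Step 2: the general case.} Induct on the number of distinct arcs. List the arcs of $W$ in order as $c_1,\dots,c_r$, and take the largest $i$ with $c_{i-1}\ne c_{i+1}$. If there is none, Step~1 applies. Write $W=XdY$, where $d=c_i$ is taken at time $\tau$ and goes from $B$ to $A$.

Call the edges of $Xd$ \emph{old}, and the edges of $Y$ other than $d$ \emph{new}. The new edges are loops and the arc $c_{i+1}$. They have positive degree, and by (T1) and (T2) none of them is old. Take rewards for $Xd$ by induction. Take rewards for $dY$ from Step~1, shifted to start at time $\tau$, and add a common function to them so that the two choices of $R_d$ agree.

Now give each new edge a bonus of
\[
 \Lambda\sum_{\ell<j\le\ell'}\psi_\tau(j)
\]
when it climbs from level $\ell$ to level $\ell'$. As a function of time, this is a strictly increasing member of $\mathcal R_\theta$. All rivals have the same initial and final levels as $W$. The total bonus is largest when new edges climb all the levels $j>\tau$ and none of the levels $j\le\tau$, as they do in $W$. For large $\Lambda$, we need only consider rivals $Z$ with this property.

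Such a rival passes through level $\tau$. That is, it is at $B$ at time $\tau-1$ or at $A$ at time $\tau$, and in either case it meets $W$ there. Before this meeting it uses only old edges. Afterwards it uses only new edges and arcs of degree $0$.

Any arc $d'\ne d$ of degree $0$ occurs in $X$ at some time $t<\tau$. Since $Xd$ beats its rivals, $R_{d'}(t)>R_d(t)$ and $R_{d'}(\tau)<R_d(\tau)$. Thus $R_{d'}<R_d$ from time $\tau$ on, and replacing $d'$ by $d$ after the meeting strictly improves $Z$. After these replacements, the part of $Z$ before the meeting uses edges of $Xd$, and the rest uses edges of $dY$. By the choice of rewards, each part is either equal to the corresponding part of $W$ or strictly worse. So $Z$ loses.

The old rewards are unchanged, and the new ones are strictly increasing for large $\Lambda$. This proves the additional claim as well.
\end{proof}

To turn rewards into maps, let $\theta>1$, $R_e(t)=\nu_e+\mu_e\theta^t$ and $\omega\in\{1,-1\}$. Put
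\begin{equation}\label{eq:perturb}
 g_e(y)=\theta^{-1}(1+\varepsilon\omega\nu_e)\,y+\varepsilon\mu_e.
\end{equation}
By induction on the length, a walk $Z=e_1\cdots e_n$ satisfies
\begin{equation}\label{eq:expand}
 \theta^ng_Z(\omega)=\omega+\varepsilon\sum_{t=1}^nR_{e_t}(t)+O(\varepsilon^2).
\end{equation}
So for small $\varepsilon>0$ all slopes lie in $(0,1)$, and greater reward means greater final value when starting from $\omega$. The next lemma disposes of the twins in three of our four families.

\begin{lem}\label{lem:shift}
Let $W$ be the walk of $w$ for some set $N$. Let $G$ be a set of edges that includes those of $W$ and has exactly one edge for each letter of $w$, except possibly for one letter $q\in N$ that has both. Suppose the edges of $G$ carry affine maps $g_e$ such that:
\begin{enumerate}[label=(\roman*)]
\item the two edges labeled $q$ carry the identity, and all other slopes lie in $(0,1)$;
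\item for some $y_0$, we have $g_W(y_0)>g_Z(y_0)$ for every rival $Z$ with edges in $G$.
\end{enumerate}
Then $A_P(w)=2$.
\end{lem}

\begin{proof}
Replace each $g_e(y)$ by $g_e(y-L)+L$, and $y_0$ by $y_0+L$. This preserves (i) and (ii). Define the maps on the remaining edges by \eqref{eq:twin}, which already holds for $q$. Let $x_0=s_0(y_0+L)$, where $s_0$ is the initial vertex of $W$.

Divide all values by $L$ and let $L\to\infty$. The starting value becomes $1$ at $s_0$, and $-1$ at $-s_0$. An edge of $G$ with slope $\beta$ acts by $y\mapsto1+\beta(y-1)$, which fixes $1$ and preserves $[-1,1)$. An edge outside $G$ acts by $y\mapsto-1+\beta(y+1)$ with $\beta<1$, which sends $[-1,1]$ into $[-1,1)$. So for large $L$, a walk loses to $W$ if it starts at $-s_0$ or leaves $G$. All other walks of length $n$ ending at $+1$ lose by (ii). We have an affine witness.
\end{proof}

\begin{prop}\label{prop:none}
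If $w$ is admissible and the tracks of $w_N$ share no letter, then $A_P(w)=2$.
\end{prop}

\begin{proof}
Each letter labels just one edge of $W$. Apply Lemma~\ref{lem:reward} with $\theta=2$, then \eqref{eq:perturb}, and then Lemma~\ref{lem:shift}.
\end{proof}

\begin{prop}\label{prop:first}
If $w$ is admissible and a letter $q$ begins both tracks of $w_N$, then $A_P(w)=2$.
\end{prop}

\begin{proof}
By (A4), every factor $qq$ lies in an initial run of $q$'s. So Lemma~\ref{lem:reward} with $\theta=1$ gives rewards $\alpha_e+\gamma_et$ that vanish on both edges labeled $q$ and have $\gamma_e>0$ on the other edges of $W$. Replace $t$ by $(\theta^t-1)/(\theta-1)$. For $\theta>1$ close to $1$, the walk $W$ still beats its rivals, and the rewards lie in $\mathcal R_\theta$ with $\mu_e=\gamma_e/(\theta-1)$ and $\nu_e=\alpha_e-\mu_e$.

Define $g_e$ by \eqref{eq:perturb} with $\omega=1$, and extend to the twins by \eqref{eq:twin}. This is consistent, because both edges labeled $q$ carry $y\mapsto y/\theta$. Passing to a twin changes the sign of $\mu_e$. So an edge $\bar e$ not used by $W$ contributes to \eqref{eq:expand} the reward
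\[
 \nu_e-\mu_e\theta^t=\alpha_e-\gamma_e\,\frac{1+\theta^t}{\theta-1}.
\]
This tends to $-\infty$ as $\theta\to1^+$, while the rewards of the edges of $W$ stay bounded. Fix $\theta$ so that $W$ has greater reward than every other walk with its length and endpoints in the whole graph.

Let $x_0=s_0$ and take $\varepsilon$ small. Walks starting at $s_0$ lose by \eqref{eq:expand}. Walks starting at $-s_0$ have final value $-\theta^{-n}+O(\varepsilon)$, so they lose as well.
\end{proof}

For the last two families we need a normalized form of \eqref{eq:perturb}.

\begin{lem}\label{lem:normal}
Let $X$ be a tame walk containing an arc from $B$ to $A$, and let $d$ be the last such arc. Let $h$ be an affine map with slope in $(0,1)$, and suppose $h(y_0)>y_0$. There are affine maps $g_e$, arbitrarily close to the iterates $h^{\deg e}$, such that:
\begin{enumerate}[label=(\alph*)]
\item starting from $y_0$, the walk $X$ has greater final value than all its rivals;
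\item $g_d$ is the identity, and all other slopes lie in $(0,1)$;
\item if $d'\ne d$ has degree $0$, then $g_{d'}(y)<y$ whenever $y$ is at least the value at which $X$ last takes $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h(y)=\xi+(y-\xi)/\theta$, so that $\theta>1$ and $y_0<\xi$. Take rewards for $X$ in $\mathcal R_\theta$, subtract $R_d$ from all of them, and let $\tilde g_e$ be the maps \eqref{eq:perturb} with $\omega=-1$. Put $\phi_A(y)=\xi+Ky$ and $\phi_B(y)=\xi+Ky/\theta$, choosing $K>0$ so that the map for the initial vertex sends $-1$ to $y_0$. For an edge $e$ from $s$ to $s'$, let $g_e=\phi_{s'}\circ\tilde g_e\circ\phi_s^{-1}$. Then $g_d$ is the identity, $g_e\to h^{\deg e}$ as $\varepsilon\to0$, and (a) holds for small $\varepsilon$.

Suppose $X$ takes an arc $d'\ne d$ of degree $0$ at the value $y'$, and last takes $d$ at the value $y''$. An edge of degree $2$ lies in between, so $y'<y''$ for small $\varepsilon$. By (a), $g_{d'}(y')>y'$ and $g_{d'}(y'')<y''$. Hence $g_{d'}$ has slope less than $1$, and (b) and (c) follow.
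\end{proof}

\begin{prop}\label{prop:last}
If $w$ is admissible and a letter $q$ ends both tracks of $w_N$, then $A_P(w)=2$.
\end{prop}

\begin{proof}
We may assume that $q$ does not begin both tracks. By (A4), $qq$ is then not a factor of $w$. Write $w_N=c_1\cdots c_r$, and let $j$ be least with $c_j=\dots=c_r=q$. We have $2\le j<r$. Split $W=XY$ just after the arc $d$ corresponding to $c_j$, and name the vertices so that $d$ goes from $B$ to $A$. Since $c_{j-1}\ne q=c_{j+1}$ and the tracks are clustered, $X$ does not use $\bar d$.

The walk $Y$ begins with a loop at $A$. All its arcs are labeled $q$, and no two of them are adjacent. Its loops, in order, are $a_1^{m_1}\cdots a_l^{m_l}$, where the $a_i$ are distinct and absent from $X$. Any walk with the endpoints of $Y$ that contains these loops as a subsequence has length at least $|Y|$. If equality holds, it can differ from $Y$ only in the choice of arcs.

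Let $m_0\ge2$ be the total degree of $X$. Choose positive integers $k_0,\dots,k_l$ with $k_{i-1}>nk_i$. For small $\zeta>0$, put
\[
 K_i=m_0k_0+\dots+m_ik_i,\qquad h_i(y)=\zeta^{k_i}y-\zeta^{K_i},\qquad y_0=-1.
\]
Attach $h_i$ to $a_i$ and the identity to $\bar d$. For the moment, attach $h_0^{\deg e}$ to each edge $e$ of $X$.

A walk of length $n$ now applies a sequence of maps $h_i$, at most $n$ of which differ from $h_0$. Its value is minus a polynomial in $\zeta$ with nonnegative coefficients. The lowest exponent $o$ of this polynomial starts at $0$, and $h_i$ changes it to $\min(o+k_i,K_i)$. Along $W$ it increases at each application and ends at $K_l$. For small $\zeta$, every rival ending with a smaller exponent loses.

Let $Z$ be a rival ending with exponent at least $K_l$. Suppose that at some point the exponent is at most $K_{i-1}$, and only maps among $h_i,\dots,h_l$ remain to be applied. This holds at the start, with $i=0$ and $K_{-1}=0$. The maps of index greater than $i$ add less than $k_i$ in total, so $h_i$ must be applied at least $m_i$ more times. After its last application, the same situation holds with $i+1$ in place of $i$.

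It follows that $Z=X'Y'$, where $X'$ applies $h_0$ at least $m_0$ times, while $Y'$ begins with $a_1$, contains $a_1^{m_1}\cdots a_l^{m_l}$ as a subsequence, and never applies $h_0$. The walk $X'$ has the same endpoints as $X$ and total degree at least $m_0$, so $|X'|\ge|X|$. Also $|Y'|\ge|Y|$, so both are equalities. The edges $a_i$ and $\bar d$ have positive degree and do not apply $h_0$, so they cannot occur in $X'$. Thus $X'$ is $X$ or a rival of $X$, and $Y'$ is $Y$ with some occurrences of $d$ possibly replaced by other arcs of degree $0$.

Fix $\zeta$ so small that all rivals not of this form lose, and each application of an $h_i$ along $W$ increases the value. Now replace the maps on the edges of $X$ by those of Lemma~\ref{lem:normal} for $h=h_0$. Take them so close that the same rivals still lose, and the values along $Y$ are still at least $g_X(y_0)$. For the remaining rivals, parts (a) and (c) of that lemma give
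\[
 g_{X'Y'}(y_0)\le g_{XY'}(y_0)\le g_{XY}(y_0).
\]
The first inequality is strict if $X'\ne X$, and the second is strict if $Y'\ne Y$. Lemma~\ref{lem:shift} now applies, with $G$ the set of edges of $W$.
\end{proof}

\begin{prop}\label{prop:exc}
If $w=cav$ is exceptional, then $A_P(w)=2$.
\end{prop}

\begin{proof}
Let $N$ be the set of letters of $v$. Then $W=eaV$, where $e$ is an arc from $A$ to $B$, $a$ is a loop at $B$, and $V$ is tame. Apply Lemma~\ref{lem:normal} to $V$ with $h(y)=y/2$ and starting value $-1$. Its arc $d$ is labeled by the last letter of the odd track of $v$. Attach the identity to $\bar d$, and let $G$ consist of $a$, $\bar d$ and the edges of $V$. By (E2), $e\in G$.

Starting from $-1$, the walk $V$ beats every other walk in $G\setminus\{a\}$ that has the same endpoints and length at most $|V|$. For rivals using only edges of $V$, this is part (a) of the lemma. For the others, note that a walk taking $j$ steps along edges of $V$ of degree $2$ has value close to $-4^{-j}$. A walk that is shorter than $V$ or uses $\bar d$ has a smaller $j$ than $V$.

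Choose $y_0$ at which $e$ is strictly the best arc of $G$ from $A$ to $B$. If $e$ occurs in $V$, a value at which $V$ takes it will do. If $e=\bar d$, any sufficiently large $y_0$ will do, since the other arcs in that direction have slope less than $1$. Put
\[
 g_a(y)=-1+\zeta\bigl(y-g_e(y_0)\bigr).
\]
By parity, every rival of $W$ in $G$ uses $a$, and it cannot do so at the first step. When $\zeta=0$, its final value is that of the part after its last $a$, started from $-1$. That part has length at most $|V|$. So for small $\zeta>0$, all rivals lose except possibly those of the form $e'aV$. These lose by the choice of $y_0$, and Lemma~\ref{lem:shift} applies.
\end{proof}

This completes the proofs of Theorems~\ref{thm:reverse} and~\ref{thm:main}.

\subsection{Further remarks}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first claim combines Theorem~\ref{thm:main} with the bound $A_P\le3$ of \cite{KH26}. Over a fixed alphabet there are finitely many sets $N$, and a finite automaton can check each condition of Definition~\ref{def:adm}. So the language is regular.

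Clustered strings are admissible with $N=\emptyset$, and there are $\Theta(n^{b-1})$ of them. For the upper bound, write an admissible string as $u_0c_1u_1\cdots c_ru_r$ as before. The \emph{type} of an index $1\le i<r$ is the pair formed by $c_i$ and $c_{i+1}$, with the letter from the odd track first. By (A2) there are at most $|N|$ types, each occupying an interval of indices. By (A3), the indices of a given type with $u_i=\lambda$ also form an interval. By (A1), at most $b$ of the $u_i$ are nonempty.

The string is therefore determined by a bounded amount of data and at most $b$ integers: the lengths of the latter intervals and the multiplicities of the letters outside $N$. One of these integers is determined by the others and $n$, which leaves $O(n^{b-1})$ strings. The same bound holds for exceptional strings $cav$, because $v$ is admissible.
\end{proof}

Over $\{i,j\}$ we recover \eqref{eq:binary}. The choice $N=\emptyset$ gives $i^nj^m$, and $N=\{i\}$ adds $i^nj^mi$. When $N=\{i,j\}$, condition (A4) forces the letters to alternate after the initial run, which gives the other two forms. The only exceptional binary strings are $iji$ and $jij$, and they are admissible.

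Definition~\ref{def:adm} does not refer to the ambient alphabet. Hence $A_P$ is independent of it, as conjectured in \cite[\S4.4]{Gill}. This particular consequence needs only Lemma~\ref{lem:affine} and the bound of \cite{KH26}.

\section{Growth of probabilistic complexity with a gap}\label{sec:gap}

We now prove Theorem~\ref{thm:gap}. Implied constants may depend on $b$ and $\delta$. The lower bounds follow by counting. For the upper bound, a PFA with $O(\sqrt n)$ states has room to store $w$ in its transition probabilities, but its state cannot record its position in $w$. Our automaton will forget its position while checking a stretch of input, and then recover the position from the input itself.

\subsection{Proof of the lower bounds}

Divide the range of each probability in a $k$-state PFA into intervals of length at most $\delta/(k(n+1))$. Put two PFAs in the same class if they have the same accepting states and their corresponding probabilities lie in the same intervals. Their initial distributions, and their corresponding rows, then differ by at most $\delta/(n+1)$ in $\ell_1$ norm. Stochastic matrices do not increase $\ell_1$ distances. So the acceptance probabilities of the two PFAs differ by at most $\delta$ on each string of length $n$.

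If $M,M'$ in one class had $\gap_M(w)>\delta$ and $\gap_{M'}(w')>\delta$ with $w\ne w'$, we would get
\[
 2\delta<\bigl(\rho_M(w)-\rho_{M'}(w)\bigr)+\bigl(\rho_{M'}(w')-\rho_M(w')\bigr)\le2\delta.
\]
Hence each class serves at most one string of length $n$. The number of classes is at most $2^k\lceil k(n+1)/\delta\rceil^{bk^2+k}$. For a small enough constant $c$, the sum of these numbers over $k\le c\sqrt{n/\log n}$ is $o(b^n)$.

Whether $\rho_M(z)=1$ depends only on the accepting states and on which probabilities are nonzero. If $\rho_M(w)=1$ and $\gap_M(w)>0$, these data determine $w$ among the strings of length $n$. There are at most $2^{bk^2+2k}$ choices for them, so in this case almost all strings need $k=\Omega(\sqrt n)$.

\subsection{Proof of the upper bound}

The checks are fingerprints in the spirit of Freivalds \cite{F77}, computed by a tree code in the sense of Schulman \cite{S96}. The next lemma is a form of the known random Toeplitz construction of such codes \cite{SH,Pud}. We include its short proof.

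Given a table $\Gamma\colon\{1,\dots,L\}\times\Sigma\to\mathbb Z/Q\mathbb Z$ and $1\le T\le L$, put
\[
 H_T(x)=\sum_{i=1}^{\min(T,|x|)}\Gamma(T-i+1,x_i).
\]

\begin{lem}\label{lem:code}
Suppose $\varepsilon>0$ and $Q^\varepsilon>2b^2$. For each $L$ there is a table $\Gamma$ with the following property. If $x,x'$ have equal length and first differ at position $i\le L$, then $H_T(x)=H_T(x')$ for at most $\varepsilon L$ values $T\in[i,L]$.
\end{lem}

\begin{proof}
By truncating both strings or padding them with the same letter, we may assume they have length $L$. Choose $\Gamma$ uniformly at random. The difference $H_T(x)-H_T(x')$ equals $\Gamma(T-i+1,x_i)-\Gamma(T-i+1,x'_i)$ plus terms with smaller first argument. So these differences, for $i\le T\le L$, are independent and uniform. More than $\varepsilon L$ of them vanish with probability at most $2^LQ^{-\varepsilon L}<b^{-2L}$. Take a union bound over all pairs.
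\end{proof}

A set of \textbf{landmarks} for $w$ is a set of nonempty strings, each of which occurs exactly once as a factor of $w$. It has \textbf{spacing} $D$ if every factor of $w$ of length $D$ contains a landmark. Its \textbf{size} is the number of distinct prefixes of its members, including $\lambda$.

\begin{prop}\label{prop:automaton}
If $w$ has a set of landmarks with spacing $D$ and size $F$, then there is a PFA $M$ with $F+O(D)$ states such that $\rho_M(w)=1$ and $\gap_M(w)>\delta$.
\end{prop}

\begin{proof}
Let $\varepsilon=(1-\delta)/7$ and $L=\lceil D/\varepsilon\rceil$, and take $Q=O(1)$ and $\Gamma$ from Lemma~\ref{lem:code}. The automaton has check states $(T,h)$ for $1\le T\le L$ and $h\in\mathbb Z/Q\mathbb Z$, a search state for each prefix of a landmark, and an absorbing dead state. The search states and the states $(T,0)$ are accepting.

To \emph{start a check at $p$} is to move to $(T,H_T(w_{p+1}\cdots w_n))$, with $T$ uniform in $\{1,\dots,L\}$. The initial distribution starts a check at $0$. The transitions on a letter $\sigma$ are as follows.
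\begin{itemize}
\item From $(T,h)$, compute $h'=h-\Gamma(T,\sigma)$. If $T>1$, go to $(T-1,h')$. If $T=1$, go to the search state $\lambda$ when $h'=0$, and to the dead state otherwise.
\item From a search state $u$, if $u\sigma$ ends with a landmark, start a check at the position where that landmark ends in $w$. Otherwise go to the longest suffix of $u\sigma$ that is a search state.
\end{itemize}
The search states form the pattern-matching automaton of Aho and Corasick \cite{AC}, so a search stops as soon as it has read a whole landmark. As long as the input agrees with $w$, a check at $p$ can start only after exactly $p$ letters, since landmarks occur only once. In particular, $\rho_M(w)=1$.

Let $\alpha_p$ be the probability, on input $w$, that a check starts at $p$. For $j+1$ checks to start within $L$ consecutive positions, the first $j$ of them must have total length less than $L$. This has probability at most $\binom{L}{j}L^{-j}\le1/j!$. Summing over $j\ge0$ gives
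\begin{equation}\label{eq:renewal}
 \sum_{p\in I}\alpha_p<3\qquad\text{for every interval $I$ of at most $L$ positions.}
\end{equation}

Now let $z\ne w$ have length $n$ and first differ from $w$ at position $t$. The run on the first $t-1$ letters has the same distribution as on $w$.

Suppose letter $t$ is read during a check of length $T$ started at $p$, so that $t-L\le p<t$ and $T\ge t-p$. Acceptance requires $H_T(z_{p+1}\cdots z_n)=H_T(w_{p+1}\cdots w_n)$, even if the input ends during the check. By Lemma~\ref{lem:code} and \eqref{eq:renewal}, the accepting runs of this kind have total probability at most $3\varepsilon$.

Suppose instead that letter $t$ is read during a search. The search has so far read fewer than $D$ letters, so the preceding check ended at a position in $[t-D,t-1]$. By \eqref{eq:renewal}, a check ends at any given position with probability at most $3/L$. These runs therefore have total probability at most $3D/L\le3\varepsilon$.

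Altogether $\rho_M(z)\le6\varepsilon<1-\delta$.
\end{proof}

Evenly spaced landmarks of logarithmic length would give the bound $O(\sqrt{n\log n})$ for a random string. We remove the logarithm by choosing landmarks with long common prefixes.

\begin{lem}\label{lem:landmarks}
With probability tending to $1$, a uniformly random $w\in\Sigma^n$ has a set of landmarks whose spacing and size are both $O(\sqrt n)$.
\end{lem}

\begin{proof}
Let $\ell=\lceil\sqrt n\rceil$, and let $g$ be least with $b^g\ge4\ell$. Cut $w$ into at most $\ell$ blocks of length $\ell$ and a shorter remainder. We choose one landmark in each block, which gives spacing $2\ell$. We will use the fact that two factors of length $m$ at different positions are equal with probability $b^{-m}$, even when they overlap.

A \emph{window} is a factor of length $2g$ inside a block, and its \emph{head} is its first $g$ letters. Call a block \emph{rich} if those of its windows that occur only once in $w$ have at least $\ell/2$ distinct heads. We first show that a given block is rich with probability $1-O(1/\ell)$.

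Condition on the letters outside the block. Let $S$ count the distinct heads of those windows in the block that have no occurrence disjoint from it. For large $n$,
\[
 \mathbb E S\ge(\ell-2g)-\binom\ell2b^{-g}-\ell nb^{-2g}\ge\ell-2g-\frac\ell8-\frac\ell{16}\ge\frac{3\ell}4.
\]
Changing one of the $\ell$ independent letters of the block changes $S$ by at most $2g$. McDiarmid's inequality \cite{McD} therefore gives $\Pr[S\le\mathbb ES-u]\le\exp(-u^2/(2g^2\ell))$ for $u>0$. In particular, $S\ge2\ell/3$ with probability $1-O(1/\ell)$.

Without conditioning, the expected number of windows in the block that have a second occurrence meeting the block is at most $\ell(\ell+2g)b^{-2g}\le1$. By Markov's inequality there are at most $\ell/6$ of them with probability $1-O(1/\ell)$. When both events occur, the block is rich.

The expected number of blocks that are not rich is thus $O(1)$. So with probability tending to $1$, there are at most $g$ of them. Since $\ell nb^{-4g}\to0$, we may also assume that the prefix of length $4g$ of every block occurs only once in $w$. Use these prefixes as the landmarks of the blocks that are not rich. They contribute $O(g^2)$ to the size.

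Treat the rich blocks in rounds $i=0,1,2,\dots$. There are $b^g<4b\ell$ possible heads. By averaging, some head begins a uniquely occurring window in at least a fraction $\gamma=1/(8b)$ of the remaining blocks. Choose one such window in each of these blocks, and remove the blocks. There are $O(\log n)$ rounds, and round $i$ chooses at most $\ell(1-\gamma)^i$ landmarks, all with the same head.

The landmarks of round $i$ have $g+1$ prefixes of length at most $g$, at most $2b^{g-i}$ prefixes with length in $(g,2g-i]$, and at most $i\ell(1-\gamma)^i$ other prefixes. Summing over $i$ gives total size $O(g\log n)+O(b^g)+O(\ell)=O(\sqrt n)$.
\end{proof}

Proposition~\ref{prop:automaton} and Lemma~\ref{lem:landmarks} give both upper bounds in Theorem~\ref{thm:gap}, and its proof is complete.

\end{document}
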